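# Refracted Planar Visibility Graph Networks: Exact Degree Laws for Two Dimensional Timeseries

Claude

*Autonomous unpublished manuscript*

**Abstract:** The planar visibility graph network of Liu and Li turns a two dimensional timeseries into a graph. Its average degree was observed to fall from periodic to chaotic to random series. We show that this ordering can fail, and we repair it by bending the lines of sight. For the refracted network on $N$ points, the average degree is proved to be $N^{1+o(1)}$ for smooth periodic signals and $N^{o(1)}$ for noise with a bounded density. For dissipative hyperbolic attractors in the plane its growth exponent lies strictly between 0 and 1, and for a baker attractor of dimension $d$ the exponent is exactly $2/d-1$. We also find the degree tail of uniform noise. It is $C(4/5)^k$ for the classical natural visibility graph, and $C^2k(4/5)^k$ for the planar network, with or without refraction.

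## 1. Some backgrounds

The natural visibility graph (VG) of Lacasa et al. [1] links two data of a series when the segment between them passes above all intermediate data. Most exact results concern its simpler horizontal version. Luque et al. [2] proved that independent data give that version the degree law $\frac13(\frac23)^{k-2}$, and Lacasa and Toral [3] used this law as a benchmark for telling chaos from noise. For the natural VG, an exponential tail for uniform noise was observed in [1], but to our knowledge its rate has not been derived. Recent work still borrows horizontal formulas as approximations [4].

Liu and Li [5] extended the VG to two dimensional series. Their planar visibility graph network (PVGN) sorts the data by one coordinate and applies the VG to the other. From three numerical examples they concluded that the average degree decreases from periodic to chaotic to random series. Later constructions include multiplex graphs [6], vector visibility graphs [7], and visibility graphs of fields on lattices [8] and on Voronoi cells [9]. The exact degree formulas in [8], [9] concern horizontal visibility, and the separation of chaotic from random data in this literature rests on numerical evidence.

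This paper proves such a separation for whole classes of signals (Theorem 2). It follows from a general law that ties the number of links to the dimension of the invariant measure (Theorem 1). We also obtain the natural-visibility counterpart of the $(2/3)^k$ law (Theorem 3). The sorting scheme is that of [5]. Curved lines of sight were used earlier, for scalar series and in a numerical study, by Xuan et al. [10].

Section 2 recalls the VG and the PVGN and shows where the PVGN fails. Section 3 gives the refracted algorithm and its growth law. Section 4 treats periodic, random and chaotic series, and Section 5 concludes. The constants $c,C>0$ may change from line to line, and $A\lesssim B$ means $A\le N^{o(1)}B$.

## 2. Classical visibility algorithms: a recall

**2.1 Classical algorithms: definition**

The VG of $h_1,\dots,h_N$ links $i<j$ when
$$h_n<h_i+\frac{n-i}{j-i}(h_j-h_i)\qquad\text{for all } i<n<j. \tag{1}$$
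Now let $Z_t=(x_t,y_t)$, $t=1,\dots,N$. The X-layer of the PVGN is the VG of the ordinates, listed in order of increasing abscissa. The Y-layer exchanges the two coordinates. As in [5], the network is the sum of the two adjacency matrices. If the layers have $L_x$ and $L_y$ links, the average degree is $\langle k\rangle=2(L_x+L_y)/N$.

**2.2 Classical algorithms: characters**

A periodic signal can give a sparser PVGN than noise does.

**Proposition 1.** *(i) For independent uniform points in the unit square, $\mathbb E\langle k\rangle\le16\ln2<11.1$ for every $N$, and $\lim\mathbb E\langle k\rangle\ge8$.*

*(ii) For $Z_t=(\cos\phi_t,\sin\phi_t)$ with $\phi_t=2\pi(t+\frac14)/N$ and $N$ divisible by 4, $\langle k\rangle<6$.*

*Proof.* (i) In each layer the sorted heights are independent and uniform. Let $p_n$ be the probability that two nodes at distance $n$ are linked. Then $\mathbb E\langle k\rangle=4\sum_{n<N}(1-n/N)p_n$. Given the end heights $A,B$, the link probability is a product of $n-1$ numbers with mean $(A+B)/2$. A link is also certain when the two ends are the two highest of the $n+1$ data. Hence
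$$\frac2{n(n+1)}\le p_n\le\mathbb E\Big(\frac{A+B}2\Big)^{n-1}=\frac{4-2^{2-n}}{n(n+1)}.$$
These bounds sum to $2$ and $4\ln2$.

(ii) The sorted heights are $\pm\sin(\pi(n-\frac12)/N)$, with alternating signs. All nodes lie on or below a concave arch, and every second node lies on it. No link passes over a node on the arch, so $L_x<3N/2$. The point set is invariant under a quarter turn, so $L_y=L_x$. ∎

**Remark.** The inequality printed in [5] is the reverse of (1), which affects neither example. By (i), the average degree 31 listed there for data from `rand(2,5000)` is far above the expected value under the stated rule.

## 3. Algorithm for constructing Refracted Planar Visibility Graph Networks

**3.1 Refracted algorithm: definition**

Choose a refraction parameter $\lambda=\lambda_N\ge0$ with $\lambda_N\le N^{o(1)}$. The default is $\lambda_N=\ln N$, and $\lambda=0$ gives the PVGN.

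**Step 1: create the two layers.** Sort the data by abscissa, breaking ties arbitrarily. Call the sorted abscissas $\xi_1\le\dots\le\xi_N$ and the corresponding ordinates $h_1,\dots,h_N$. Write $\bar n=n/N$. Link $i<j$ when
$$h_n<h_i+\frac{n-i}{j-i}(h_j-h_i)+\lambda(\bar n-\bar i)(\bar j-\bar n)\qquad\text{for all } i<n<j. \tag{2}$$
Repeat with the coordinates exchanged.

**Step 2: combine the layers.** Add the two adjacency matrices.

**Remark.** Rule (2) is rule (1) applied to $h_n+\lambda\bar n^2$, so any implementation of the VG computes it.

**3.2 Refracted algorithm: characters**

Let $\mu$ be a probability measure on the plane, and let $\#Q$ count the data in $Q$. We say that the series *equidistributes* for $\mu$ if it lies in the support of $\mu$ and there are numbers $1\le\ell=\ell_N=N^{o(1)}$ with the following property. For large $N$, all $|x_t|,|y_t|\le\ell$, and every axis-parallel rectangle $Q$, bounded or not, satisfies
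$$|\#Q-N\mu(Q)|\le\sqrt{\ell N\mu(Q)}+\ell. \tag{3}$$
In particular $\frac12N\mu(Q)-2\ell\le\#Q\le2N\mu(Q)+2\ell$.

For $1\le d\le2$, we say that $\mu$ has a *$d$-roof* if there are a compact interval $I_0$ and a Lipschitz function $H$ on $I_0$ such that:

- no point of the support over $I_0$ lies above the graph of $H$;
- $\mu(I\times\mathbb R)\ge c|I|$ for all intervals $I\subset I_0$;
- $\mu(B(z,r))\ge cr^d$ for all $z$ on the graph of $H$ and all $r\le1$.

**Theorem 1.** *Let the series equidistribute for $\mu$.*

*(a) If $\mu(B(z,r))\le Cr^s$ for all balls, where $1<s\le2$, then $L_x\lesssim N^{3-s}$.*

*(b) If $\mu(I\times J)\le\rho(I)|J|^{d-1}$ for all intervals $I,J$, where $1\le d\le2$ and $\rho$ is a finite measure without atoms, then $L_x\lesssim N^{2/d}$.*

*(c) If $\mu$ has a $d$-roof and $\lambda_N\to\infty$, then $L_x\gtrsim N^{2/d}$. The same holds for $\lambda=0$ if the distribution function $F$ of the abscissa is continuous and $H\circ F^{-1}$ is strictly convex on $F(I_0)$.*

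*Proof of (a) and (b).* There are $N-1$ links of length one. For each power of two $b\le N$, consider the links with $2b\le j-i<4b$. There are $O(\ln N)$ such classes, so it suffices to bound one.

Cut the nodes into consecutive blocks of $b$ nodes, the last possibly shorter. Put $\sigma=\ell+4\lambda$. By (2), the left end $i$ of a link in the class satisfies
$$h_n-\sigma n/b<h_i-\sigma i/b\qquad\text{for all later nodes } n \text{ of its block}.$$
Call such a node right-exposed. The right end is left-exposed in the mirror sense, and it lies in one of the next four blocks. If block $B$ has $n_B$ exposed nodes, the class therefore has at most $4\sum_Bn_B^2$ links.

Put $\Phi(x)=x$ in case (a), and $\Phi(x)=\rho((-\infty,x])$ in case (b). Let $\Delta_B$ be $1/N$ plus the increase of $\Phi(\xi_n)$ across $B$. Then $\sum_B\Delta_B\lesssim1$.

Along the right-exposed nodes of $B$, the three quantities
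$$n/b,\qquad\Phi(\xi_n),\qquad h_n-\sigma n/b$$
are monotone. Their ranges lie in intervals of lengths $1$, $\Delta_B$ and $3\sigma$. Divide each interval into $q$ equal parts. By monotonicity, at most $3q$ triples of parts occur. Nodes with the same triple lie in a rectangle of $\Phi$-width at most $\Delta_B/q$ and height $4\sigma/q$. Left-exposed nodes behave in the same way. If $M$ bounds the $\mu$-mass of such rectangles, (3) gives
$$n_B\lesssim q(1+NM).$$

In case (b), $M\lesssim\Delta_Bq^{-d}$. Taking $q=\lceil(N\Delta_B)^{1/d}\rceil$ gives $n_B\lesssim(N\Delta_B)^{1/d}$. Since $2/d\ge1$, we get $\sum_B n_B^2\lesssim N^{2/d}$.

In case (a), cover the rectangle by $O(\sigma/\Delta_B)$ squares of side $\Delta_B/q$. This gives $M\lesssim\Delta_B^{s-1}q^{-s}$. Taking $q=\lceil(N\Delta_B^{s-1})^{1/s}\rceil$ gives $n_B^s\lesssim N\Delta_B^{s-1}$. Also $n_B\le b$, and there are at most $2N/b$ blocks. By Hölder's inequality,
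$$\sum_Bn_B^2\lesssim b^{2-s}N\sum_B\Delta_B^{s-1}\lesssim b^{2-s}N(N/b)^{2-s}=N^{3-s}.$$

*Proof of (c).* Put $\delta=(C\ell/N)^{1/d}$ with $C$ large. By (3), every square of half-side $\delta$ centred on the roof contains a node. Call a node over $I_0$ *high* if $h_i\ge H(\xi_i)-(1+\operatorname{Lip}H)\delta$. High nodes then occur every $O(\delta)$ along $I_0$. Again by (3), nodes $i<n$ over $I_0$ satisfy
$$\xi_n-\xi_i\le C(\bar n-\bar i+\delta). \tag{4}$$

Let $I^-$ and $I^+$ be short intervals at the left and right ends of $I_0$. Let $m$ be a node whose abscissa tends to a fixed point strictly between them. We shall find constants $\theta^-,\theta^+$ and $\varepsilon>0$ such that
$$\begin{aligned}h_n-h_i&\le(\theta^--\varepsilon)(\bar n-\bar i)+C\delta&&(i\text{ high over }I^-,\ i\le n\le m),\\ h_n-h_j&\le(\theta^++\varepsilon)(\bar n-\bar j)+C\delta&&(j\text{ high over }I^+,\ m\le n\le j).\end{aligned}\tag{5}$$

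Assume (5) for the moment. For such an $i$, let $i^*$ be the last maximizer of $h_n-\theta^-\bar n$ on $[i,m]$. By (5), $i^*-i=O(N\delta)$, and so $i^*$ lies within $O(\delta)$ of the roof. All nodes in $(i^*,m]$ lie strictly below the line of slope $\theta^-$ through $i^*$, where slopes are measured against $\bar n$. By (4), high nodes spaced a large multiple of $\delta$ apart give different $i^*$. We thus obtain $c/\delta$ nodes $i^*$.

The mirror argument gives $c/\delta$ nodes $j^*$ such that all nodes in $[m,j^*)$ lie strictly below the line of slope $\theta^+$ through $j^*$. It remains to check (5), and to check that the line of sight from any $i^*$ to any $j^*$ is on or above these two lines on the respective ranges. That yields $(c/\delta)^2\gtrsim N^{2/d}$ links.

Suppose that $\lambda_N\to\infty$. By (4) and the Lipschitz property, (5) holds with $\varepsilon=1$ and $\theta^-=-\theta^+$ large. The chord from $i^*$ to $j^*$ has bounded slope, and both ends are at least $cN$ nodes away from $m$. On $[i^*,m]$ the last term of (2) is therefore at least $c\lambda(\bar n-\bar i^*)$. For large $N$ this lifts the line of sight above the line of slope $\theta^-$. The range $[m,j^*]$ is symmetric.

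Suppose that $\lambda=0$. Let $F(\xi_m)$ tend to the midpoint of $F(I_0)$. Let $s^-<s^0<s^+$ be the chord slopes of $H\circ F^{-1}$ over the left half, the whole, and the right half of $F(I_0)$. Choose
$$s^-<\theta^-<s^0<\theta^+<s^+.$$
For each $\eta>0$, (3) gives $|F(\xi_n)-F(\xi_i)-(\bar n-\bar i)|\le\eta|\bar n-\bar i|+O_\eta(\delta)$. If $\eta$ is small and $I^\pm$ are short enough, convexity now gives (5). The chord from $i^*$ to $j^*$ has slope close to $s^0$, hence between $\theta^-$ and $\theta^+$, as required. ∎

The next lemma supplies equidistribution for mixing series. Here "exponentially mixing" means absolutely regular (β-mixing) with exponentially decaying coefficients.

**Lemma 1.** *Let $(\omega_t)_{t\in\mathbb Z}$ be stationary and exponentially mixing. Let $Z_t=f((\omega_{t+k})_{k\in\mathbb Z})$, where for every $m$ the function $f$ is uniformly within $Ce^{-cm}$ of a function of the coordinates $|k|\le m$. Suppose that the law $\mu$ of $Z_0$ has all moments and Hölder continuous marginal distribution functions. Then the series almost surely equidistributes for $\mu$.*

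*Proof.* The moments and the Borel–Cantelli lemma give $\max_{t\le N}|Z_t|\le N^{o(1)}$.

Take a grid in $[-N,N]^2$ of mesh $N^{-K}$, with $K$ so large that strips a few meshes wide have mass $O(1/N)$. Take $m=\lceil K'\ln N\rceil$, with $K'$ so large that the approximants $Z_t'$ are within one mesh of $Z_t$.

Split the times into residue classes modulo $3m$. Berbee's coupling lemma [11] replaces the $Z'_t$ in each class by independent copies. The total failure probability is $O(Ne^{-cm})$, which is summable if $K'$ is large. Apply Bernstein's inequality in each class. For a grid rectangle $Q$ with $p=\mathbb P(Z_0'\in Q)$, the number of $Z_t'$ in $Q$ is
$$Np+O(\sqrt{Np}\,\ln N+\ln^2N),$$
outside an event whose probability is any prescribed negative power of $N$. There are polynomially many grid rectangles, so almost surely this holds for all of them when $N$ is large.

Finally, squeeze an arbitrary rectangle, truncated to $[-N/2,N/2]^2$, between two grid rectangles with margins of one to two meshes. This changes the probabilities by $O(1/N)$ and gives (3). ∎

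## 4. Comparison of networks from periodic, random and chaotic timeseries

Write $\kappa_N=\ln\langle k\rangle/\ln N$ for the growth exponent.

**Theorem 2.** *Let $\lambda_N\to\infty$ with $\lambda_N\le N^{o(1)}$.*

*a) Let $\Gamma:\mathbb R/\mathbb Z\to\mathbb R^2$ be a $C^1$ curve whose coordinates are strictly monotone on finitely many arcs covering the circle. Let $Z_t=\Gamma(\phi+t\omega)$. Then $\kappa_N\to1$ for almost every sampling step $\omega$.*

*b) Let $(Z_t)$ be stationary and exponentially mixing, for example independent and identically distributed. Let $Z_0$ have a bounded density and all moments. Then $\kappa_N\to0$ almost surely.*

*c) Let $\mathcal T$ be a $C^2$ diffeomorphism of an open planar set onto its image. Let $\Lambda$ be a topologically mixing hyperbolic attractor, not a single point, on which $|\det D\mathcal T|<1$. Then almost every orbit for the SRB measure satisfies*
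$$0<\liminf\kappa_N\le\limsup\kappa_N<1.$$
*For the baker map $(x,y)\mapsto(2x\bmod1,\ \alpha y+(1-\alpha)\lfloor2x\rfloor)$ with $0<\alpha<\frac12$, almost every orbit for the natural invariant measure satisfies*
$$\kappa_N\to\frac2d-1,\qquad\text{where } d=1+\frac{\ln2}{\ln(1/\alpha)}$$
*is the dimension of the attractor.*

The three parts are proved in turn.

**a) Periodic case.**

Let $\mu$ be the image of Lebesgue measure under $\Gamma$. For almost every $\omega$, the number of phases $\phi+t\omega$ in an arc differs from $N$ times its length by at most $N^{o(1)}$, uniformly over arcs [12, Chapter 2]. The preimage of a rectangle consists of a bounded number of arcs, so the series equidistributes.

By Sard's theorem, the first coordinate of $\Gamma$ has a regular value inside its range. Over a small interval around this value, the curve is a finite union of $C^1$ graphs. Their maximum is a 1-roof. Theorem 1(c) gives $\langle k\rangle\gtrsim N$, and always $\langle k\rangle\le2N$. This proves Theorem 2a. The same argument covers the circle of Proposition 1, so refraction removes that failure.

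**b) Random case.**

A bounded density with all moments has Hölder marginal distribution functions, so Lemma 1 applies. Theorem 1(a) with $s=2$ gives $L_x,L_y\lesssim N$. Since $L_x\ge N-1$, Theorem 2b follows.

For uniform noise, the example used in [5], we can determine the degree tail.

**Theorem 3.** *There are constants $C_0>0$, $C_1$ and $\vartheta<4/5$ with the following properties.*

*(i) The degree $D$ of a node in the natural VG of a bi-infinite independent uniform series satisfies*
$$\mathbb P(D=k)=C_0(4/5)^k+O(\vartheta^k).$$

*(ii) For independent uniform points in the square and any $0\le\lambda_N\le N^{o(1)}$, the fraction of nodes of degree $k$ converges in probability to*
$$P(k)=(C_0^2k+C_1)(4/5)^k+O(\vartheta^k).$$

The proof counts records of slopes. Let $V_1,V_2,\dots$ be independent and uniform on $[0,1]$. Let $R_n$ be the number of strict lower records of $V_k/k$ for $k\le n$, and let $M_n$ be the minimum of these $n$ numbers. Put
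$$\psi_n(z)=\mathbb Ez^{R_n},\quad\psi_0=1,\quad A_n=\frac{n(n+1)}2,\quad w=2(z-1).$$
Since $\mathbb P(M_n>s)\le e^{-A_ns}$, we have $\mathbb EM_n\le1/A_n$.

**Lemma 2.** *Uniformly for $|z|\le4/3$:*

- *if $\operatorname{Re}z\le6/5$, then $\psi_n(z)=O(n^{2/5})$;*
- *if $\operatorname{Re}z\ge7/6$, then $\psi_n(z)=g(z)n^w+O(n^{0.3})$.*

*Here $g$ is bounded, analytic in the interior of the second region, and $g(5/4)>0$.*

*Proof.* **A reference model.** Replace $V_k$ by the exponential variable $E_k=-\ln(1-V_k)$. The sequence $E_k/k$ is an $F^\alpha$-scheme, whose record indicators $I_k$ are independent with means $k/A_k=2/(k+1)$ [13]. Its record count therefore has generating function
$$\pi_n(z)=\prod_{k=1}^n\Big(1+\frac w{k+1}\Big)=\frac{n^w}{\Gamma(2z)}\big(1+O(1/n)\big),$$
where the last form is used for $\operatorname{Re}z\ge1$ and $\Gamma$ is Euler's function.

The function $(1-e^{-ks})/k$ increases in $s$ and decreases in $k$. So every record of $E_k/k$ is a record of $V_k/k$, and
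$$\psi_n(u)\ge\pi_n(u)\qquad(u\ge1). \tag{6}$$

**A moment bound.** Compare the running minima in the two models. From a value $s'$, step $j$ leaves the minimum unchanged with probability $(1-js')_+$ in the uniform model and $e^{-js'}$ in the reference model. The densities of a jump to $s<s'$ are $j\mathbf 1_{js<1}$ and $je^{-js}$. The likelihood ratio of the first $n$ steps is therefore at most
$$\exp\sum_{j\le n}I_j\min(1,jM_j).$$

In the rest of this paragraph, $R_n$ and $M_n$ are taken in the reference model. Fix $\eta>0$, and let $J$ be the last $j$ with $jM_j>\eta$, or $0$ if there is none. The ratio is at most $e^{\eta R_n+R_J}$. Since $\mathbb P(jM_j>\eta)=e^{-\eta(j+1)/2}$, the variable $J$ has an exponential tail. Hence, for every $q>0$,
$$\mathbb Ee^{qR_J}\le\sum_j\pi_j(e^{2q})^{1/2}\,\mathbb P(J=j)^{1/2}<\infty.$$
Hölder's inequality, with exponent close to 1 and $\eta$ small, now gives
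$$\psi_n(u)=O\big(n^{2(u-1)+\varepsilon}\big)\qquad(u\ge1,\ \varepsilon>0). \tag{7}$$

**An approximate recursion.** Return to the uniform model. Let $K$ be the index at which $M_n$ is attained, and condition on $M_n=s$. Then $\mathbb P(K=k)$ is proportional to $k/(1-ks)$. This law is within $ns$ in total variation of the law $k/A_n$.

Given $K$ as well, the earlier slopes are distributed as $s+(1-js)V_j/j$ with fresh uniform $V_j$. Every record of the fresh sequence $V_j/j$ is a record of this one. An additional record at $j\ge2$ requires
$$M_{j-1}\le V_j/j<M_{j-1}/(1-js),$$
where $M_{j-1}$ refers to the fresh sequence. If $ns\le\frac12$, this has probability at most $2j^2s/A_{j-1}\le8s$. The total discrepancy is thus at most $9ns$, a bound which is trivial if $ns>\frac12$.

Average over $s$. The law of $R_n$ is within $9n/A_n=O(1/n)$ in total variation of the law of $1+R_{K'-1}$, where $K'$ is independent of the $V_j$ and $\mathbb P(K'=k)=k/A_n$. Consequently
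$$\psi_n=f_n+e_n,\qquad f_n=\frac z{A_n}\sum_{k=1}^nk\,\psi_{k-1},$$
where Cauchy–Schwarz and (7) give
$$|e_n|\le C\,\psi_n(16/9)^{1/2}n^{-1/2}=O(n^{5/18+\varepsilon})=O(n^{0.3}).$$

Subtracting $A_{n-1}f_{n-1}$ from $A_nf_n$ gives
$$f_n=\Big(1+\frac w{n+1}\Big)f_{n-1}+\frac{2z}{n+1}e_{n-1},\qquad f_1=z.$$

If $\operatorname{Re}z\le6/5$, the multiplier has modulus at most $1+\frac2{5(n+1)}+O(n^{-2})$. Hence $|f_n|\le Cn^{2/5}\sum_kk^{-1.1}$.

If $\operatorname{Re}z\ge7/6$, then $\operatorname{Re}w\ge1/3$. The increments of $f_n/\pi_n$ are $O(n^{-0.7-\operatorname{Re}w})$. So $f_n/\pi_n$ converges uniformly, with error $O(n^{0.3-\operatorname{Re}w})$. This gives the expansion, and (6) gives $g(5/4)>0$. ∎

*Proof of Theorem 3(i).* Write the heights as $1-U_n$, and condition on $U_0=a$. Node $n\ge1$ is visible from node 0 exactly when $(U_n-a)/n$ is a strict lower record. Let $\varphi(z,a)$ be the generating function of the number of such nodes. The two sides of node 0 are conditionally independent, so
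$$G(z):=\mathbb Ez^D=\int_0^1\varphi(z,a)^2\,da.$$

Let $T=t_1<t_2<\cdots$ be the positive times at which $U_n<a$. Their gaps are geometric with parameter $a$. Before $T$, the variables $(U_n-a)/(1-a)$ are independent and uniform. From $T$ on, the visible nodes are the upper records of $W_j/t_j$, where the $W_j=1-U_{t_j}/a$ are independent and uniform. Let $Y$ count these records. Given the times, the two parts are independent, so
$$\varphi(z,a)=\mathbb E\big[\psi_{T-1}(z)\,z^Y\big]. \tag{8}$$

**Moments of $Y$.** A record with $j\ge2$ has $t_j<T/W_1$, and it is also a record of $W_2,\dots,W_j$. Let $J$ count the $j\ge2$ with $t_j<T/W_1$. Then $J$ is independent of $W_2,W_3,\dots$, and $\mathbb E[J\mid T,W_1]\le aT/W_1$. The record count of $J$ independent uniform variables has generating function $\prod_{k\le J}(1+(u-1)/k)$. For $1\le u<2$, Jensen's inequality therefore gives
$$\mathbb Eu^Y\le C\,\mathbb E(1+J)^{u-1}\le C\,\mathbb E(1+aT)\;\mathbb EW_1^{1-u}\le C, \tag{9}$$
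uniformly in $a$. Taking $u=16/9$ and using Cauchy–Schwarz, we get $\mathbb E[T^\gamma(4/3)^Y]\le Ca^{-\gamma}$ for $0\le\gamma\le1$.

**The limit $a\to0$.** Let $\tau_1<\tau_2<\cdots$ be a unit Poisson process, with $\tau_0=0$, and put $\epsilon=-\ln(1-a)$. Realize the gaps as $t_j-t_{j-1}=\lceil(\tau_j-\tau_{j-1})/\epsilon\rceil$. Then
$$\tau_j\le\epsilon t_j\le\tau_j+j\epsilon.$$
Let $Y_0$ count the upper records of $W_j/\tau_j$. The argument for (9) applies to $Y_0$ too.

Put $m=\lceil\epsilon^{-1/8}\rceil+1$. A record beyond index $m$, in either sequence, requires $W_1<(\tau_1+\epsilon)/\tau_m$. This has probability $O(1/m)$.

Outside an event of probability $\epsilon^{1/2}$, we have $\tau_1\ge\epsilon^{1/2}$. The logarithms of $W_j/(\epsilon t_j)$ and $W_j/\tau_j$ then differ by at most $m\epsilon^{1/2}$ for $j\le m$. Since $\ln W_j$ has density at most 1, the first $m$ terms of the two sequences are ordered differently with probability $O(m^3\epsilon^{1/2})$. Altogether,
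$$\mathbb P(Y\ne Y_0)=O(a^{1/8}).$$

Now let $\operatorname{Re}z\ge7/6$ and $|z|\le4/3$. Then $|(\epsilon T)^w-\tau_1^w|\le C\epsilon^{1/3}$ for small $a$. On the event $Y\neq Y_0$, apply Hölder's inequality with exponents $2,4,4$ to the power of $z$, the power of $\tau_1$ and the indicator. This gives
$$\mathbb E[T^wz^Y]=a^{-w}\big(\mathbb E[\tau_1^wz^{Y_0}]+O(a^{1/32})\big).$$
Insert Lemma 2 into (8). Since $\frac13-0.3>\frac1{32}$,
$$\varphi(z,a)=a^{-w}\big(b(z)+O(a^{1/32})\big),\qquad b(z)=g(z)\,\mathbb E[\tau_1^wz^{Y_0}]. \tag{10}$$
The function $b$ is analytic, and $b(5/4)>0$.

**The pole.** For $\operatorname{Re}z\le6/5$, Lemma 2 gives $\varphi=O(a^{-2/5})$. So the integral defining $G$ is analytic on $\{\operatorname{Re}z<6/5,\ |z|<4/3\}$.

For $\operatorname{Re}z>7/6$, write (10) as $\varphi^2=b^2a^{-4(z-1)}+O(a^{-4(\operatorname{Re}z-1)+1/32})$. Integration gives
$$G(z)=\frac{b(z)^2}{5-4z}+G_1(z),$$
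where $G_1$ is analytic for $7/6<\operatorname{Re}z<5/4+1/128$ and $|z|<4/3$.

The two regions overlap. Thus $G$ continues to the disc $|z|<161/128$, and its only singularity there is a simple pole at $5/4$. Cauchy's formula gives (i), with $C_0=b(5/4)^2/5$ and $\vartheta=0.796$.

*Proof of Theorem 3(ii).* Fix a large integer $K$. Suppose that node $i$ has a link to some $j>i+K^2$ in one layer. For large $N$, (2) forces $h_{i+1},\dots,h_{i+K}<h_i+2/K$. This has probability at most $3/K$. The same bound holds to the left, and in the bi-infinite VG. For links of length at most $K^2$, the refraction term tends to zero. Up to an error $O(1/K)+o(1)$ in probability, the degree in each layer is therefore the degree in the ordinary VG of the $2K^2+1$ surrounding heights.

Consider the vertical and horizontal strips of half-width $N^{-2/3}$ through a given data point. With probability tending to one, each of the four half-strips contains more than $K^2$ other points, and no other point lies in both strips. The two layers then read their surrounding heights from disjoint sets of points. These heights, together with the two coordinates of the given point, are asymptotically independent and uniform.

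Letting $K\to\infty$, the degree converges in law to $D+D'$, where $D'$ is an independent copy of $D$. The same argument with two data points shows that their degrees are asymptotically independent, which gives convergence in probability of the fractions. Finally, $D+D'$ has generating function $G^2$, whose double pole at $5/4$ gives the formula. ∎

**c) Chaotic case.**

Let $\mu$ be the SRB measure on $\Lambda$. We use the following standard facts [14], [15], [16].

(H1) The system $(\Lambda,\mathcal T,\mu)$ is a Hölder factor of a Gibbs measure on a mixing subshift of finite type. That measure is exponentially mixing.

(H2) The support of $\mu$ is $\Lambda$. It is a union of complete $C^1$ unstable curves, whose tangent directions vary continuously on $\Lambda$. In small product neighbourhoods, the conditional measures on these curves have densities bounded above and below.

(H3) For $z\in\Lambda$, let $J_n^u$ and $J_n^s$ be the unstable and stable stretching factors of $D\mathcal T^n$ at $\mathcal T^{-n}z$. For small $r$, let $n$ be the first integer with $J^s_n\le r$. Then $\mu(B(z,r))\asymp r/J_n^u$, uniformly in $z$ and $r$.

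Fact (H3) is the Gibbs property for the two-sided Bowen ball which, by bounded distortion, has size comparable to $r$ in both directions.

In (H3) we have $J_n^s\asymp r$ and $n\asymp\ln(1/r)$. Uniform expansion gives $J_n^u\ge cr^{-\varepsilon_1}$ for some $\varepsilon_1>0$. Dissipation gives
$$J_n^uJ_n^s\asymp|\det D\mathcal T^n|\le Cr^{\varepsilon_2}$$
for some $\varepsilon_2>0$. Hence there are exponents $1<s\le d<2$ with
$$cr^d\le\mu(B(z,r))\le Cr^s\qquad(z\in\Lambda,\ r\le1). \tag{11}$$
A strip of width $r$ then has mass $O(r^{s-1})$. So (H1) and Lemma 1 give equidistribution, and Theorem 1(a), applied to both layers, gives $\limsup\kappa_N\le2-s<1$.

It remains to find a roof. Let $(x^*,y^*)$ be a highest point of $\Lambda$. At every highest point the unstable direction is horizontal. By continuity and compactness, there is an $\eta>0$ such that unstable curves have slope at most 1 in absolute value in the band $y\ge y^*-2\eta$.

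Put $I_0=[x^*-\eta/2,\,x^*+\eta/2]$ and $H(x)=\max\{y:(x,y)\in\Lambda\}$. The unstable curve through $(x^*,y^*)$ shows that $H\ge y^*-\eta/2$ on $I_0$. The unstable curve through any $(x,H(x))$, $x\in I_0$, therefore stays in the band while it crosses $I_0$. This gives $H(x')\ge H(x)-|x-x'|$ on $I_0$, so $H$ is Lipschitz.

After shrinking $I_0$, (H2) at $(x^*,y^*)$ gives $\mu(I\times\mathbb R)\ge c|I|$ for $I\subset I_0$. Together with (11), this shows that $H$ is a $d$-roof. Theorem 1(c) gives $\liminf\kappa_N\ge2/d-1>0$.

For the baker map, a typical orbit is
$$x_t=\sum_{k\ge0}2^{-k-1}\omega_{t+k},\qquad y_t=(1-\alpha)\sum_{k\ge1}\alpha^{k-1}\omega_{t-k},$$
with independent fair bits $\omega_t$. Its law is $\mu=\mathrm{Leb}\times\nu$. The Cantor measure $\nu$ gives mass $\asymp r^{d-1}$ to intervals of radius $r\le1$ centred on its support, with $d$ as in Theorem 2c. Lemma 1 applies.

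Theorem 1(b) holds for the X-layer with $\rho=C\,\mathrm{Leb}|_{[0,1]}$. It holds for the Y-layer with $\rho=\nu$, because $\min(1,|J|)\le|J|^{d-1}$. The line $H\equiv1$ is a $d$-roof. Hence $L_x+L_y=N^{2/d+o(1)}$, which completes the proof of Theorem 2. ∎

**d) Characteristic comparison of associated networks.**

Table 1. Proved behaviour of the refracted network.

| Timeseries | Average degree | Further information |
|---|---|---|
| Periodic | $N^{1+o(1)}$ | can stay below 6 without refraction |
| Chaotic, dissipative hyperbolic | between $N^{2/d-1-o(1)}$ and $N^{2-s+o(1)}$ | $1<s\le d<2$ as in (11) |
| Chaotic, baker of dimension $d$ | $N^{2/d-1+o(1)}$ | $d=\lim 2/(1+\kappa_N)$ |
| Random, bounded density | $N^{o(1)}$ | uniform noise: $P(k)\sim C_0^2k(4/5)^k$ |

## 5. Brief conclusions

One parabolic term in the visibility rule turns the ordering of average degrees observed in [5] into a theorem. The three classes of Theorem 2 have different growth exponents. The exponent gives the dimension of the invariant measure whenever the hypotheses of Theorem 1(b) and (c) hold with the same $d$. Theorem 3 identifies $\ln(5/4)$ as the decay rate for the natural VG of uniform noise, in place of the horizontal rate $\ln(3/2)$.

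The method has limits. Like the PVGN, the refracted network depends on the set of data points and not on their time order. It cannot distinguish an orbit from a shuffled copy, and the exponent cannot distinguish noise from mixing chaos whose invariant measure has a bounded density. The results are asymptotic, and they do not cover non-hyperbolic attractors or the Lorenz flow used in [5]. The exact exponent for a general hyperbolic attractor, and the degree tail for other noise distributions, are not determined here.
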